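\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\br}{\mathbb{R}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\ratio}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hI}{\widehat{I}}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Singular integrals in the upper triangle]{On norm inequalities for singular integrals\\ in the upper triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

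\begin{abstract}
Let $T$ be the singular integral on $\br^d$ associated with a standard kernel of order $s\in(0,d]$. We assume no cancellation or boundedness of $T$, and no growth or doubling of the measures. For a measure $\nu$, let $U\nu$ be the potential formed from the maximal truncations of $T\nu$ and $T^*\nu$ and the fractional maximal function $M_s\nu$. We prove the following results:
\begin{itemize}
\item For every measure $\mu$, the operator $f\mapsto U(f\mu)/U\mu$ is of weak type $(1,1)$ and bounded on $L^p(\mu)$, $1<p<\infty$, with constants independent of $\mu$.
\item For $1<p<\infty$ and every $0<q<p$, the operators $T$ and $M_s$ map $L^p(\mu)$ into $L^q(\mu)$ if and only if $U\mu\in L^{pq/(p-q)}(\mu)$. For the Riesz transforms of order $s\in(0,1)\cup(d-1,d)$, this is an integrability condition on a Wolff potential.
\item For any two measures $\sigma$ and $\omega$,
$$
\int U(f\sigma)\dd\omega\leq C\norm{f}_{\infty}\Big(\int U\sigma\dd\omega+\int U\omega\dd\sigma\Big).
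$$
This gives a testing characterization of the two-weight inequalities for $U$, taken together with their duals, for all $1<p,q<\infty$.
\end{itemize}
\end{abstract}
\maketitle
\tableofcontents

\section*{Notation}
\noindent\begin{tabular}{c l}
$B(x,t)$, $\ell(Q)$ & A closed ball, and the side length of a cube.\\
$\angles{f}^\mu_Q$ & The signed average $\frac{1}{\mu(Q)}\int_Q f\dd\mu$, with $\frac00:=0$.\\
$\Delta^\mu_Qf$ & The martingale difference $\sum_{Q'\text{ child of }Q}\angles{f}^\mu_{Q'}1_{Q'}-\angles{f}^\mu_Q1_Q$.\\
$M^\mu f$ & The centered Hardy--Littlewood maximal function for $\mu$.\\
$M_s\nu$ & The fractional maximal function $\sup_{t>0}t^{-s}\abs{\nu}(B(x,t))$.\\
$T_{t,t'}\nu$ & The truncation $\int_{t<\abs{x-y}\leq t'}K(x,y)\dd\nu(y)$, with $T_t:=T_{t,\infty}$.\\
$T^*$ & The operator with the transposed kernel $K(y,x)$.\\
$U_\eps\nu$ & The potential truncated at the scale $\eps$,\\
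& $\sup_{\eps\leq t<t'<\infty}\big(\abs{T_{t,t'}\nu(x)}+\abs{T^*_{t,t'}\nu(x)}+t^{-s}\abs{\nu}(B(x,t))\big)$.\\
$U\nu=U_0\nu$ & The potential $\sup_{\eps>0}U_\eps\nu$.\\
$\cw_\eps\mu$ & The square root of the Wolff potential,\\
& $\big(\int_\eps^\infty(t^{-s}\mu(B(x,t)))^2\frac{\mathrm{d}t}{t}\big)^{1/2}$, with $\cw:=\cw_0$.\\
$\eta$ & The function equal to $0$ on $[0,\frac12]$, to $1$ on $[1,\infty]$, and affine between.
\end{tabular}
\smallskip

We fix $s\in(0,d]$ and $\delta\in(0,1]$. A \emph{standard kernel} is a real function $K(x,y)$, $x\neq y$, such that
$$
\abs{K(x,y)}\leq\frac{C_K}{\abs{x-y}^{s}},\qquad \abs{K(x,y)-K(x',y)}+\abs{K(y,x)-K(y,x')}\leq\frac{C_K\abs{x-x'}^\delta}{\abs{x-y}^{s+\delta}}
$$
whenever $\abs{x-x'}\leq\frac12\abs{x-y}$. Vector-valued kernels are treated coordinatewise.

The letters $\mu,\sigma,\omega,\lambda$ denote non-negative Radon measures, and $\nu$ a signed one. The norm $\norm{T}_{L^p(\mu)\to L^q(\mu)}$ is the least constant in $\norm{T_t(f\mu)}_{L^q(\mu)}\leq C\norm{f}_{L^p(\mu)}$ over all $t>0$ and all bounded compactly supported $f$. The norms of $M_s$ and $U$ are defined likewise. Implicit constants may depend on $d,s,\delta,C_K$ and the exponents, but never on the measures.

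\section{Introduction}

Let $1<p<\infty$ and $0<q<p$, and define $r$ by $\frac1r=\frac1q-\frac1p$. In this range, the \emph{upper triangle}, norm inequalities for positive operators are governed by potentials. For two measures and $q>1$, this is the content of the theorems of Cascante, Ortega, and Verbitsky \cite{COV} and Tanaka \cite{Tan}. H\"anninen and Verbitsky \cite{HV} recast these inequalities in terms of maximal operators, and they stress the need for conditions that can be checked, above all when $q<1$. For one measure, which is the case arising in sublinear elliptic equations, Verbitsky \cite{V} found such a condition for every $0<q<p$:
\begin{equation}\label{eq:positive}
\norm{G}_{L^p(\mu)\to L^q(\mu)}\eqsim\norm{G\mu}_{L^r(\mu)}.
\end{equation}
Here $G$ is a Riesz potential or, more generally, a positive quasi-symmetric kernel with a weak maximum principle.

These results depend on positivity, starting with the bound $\abs{G(f\mu)}\leq\norm{f}_\infty G\mu$. For cancellative operators, the upper triangle has been studied for commutators \cite{Hyt} and for dyadic models \cite{Vu}. We know of no counterpart of \eqref{eq:positive} for the Cauchy or Riesz transforms of a general measure. The non-homogeneous $T1$ theory \cite{NTV03,Tol} starts from the growth condition $\mu(B(x,t))\lesssim t^s$, which is not necessary when $q<p$.

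In this article, we show that \eqref{eq:positive} holds for every standard kernel once $G\mu$ is replaced by the potential $U\mu$ (see Theorem \ref{thm:upper}). The upper bound comes from a maximal inequality for the ratio $U_\eps(f\mu)/U_\eps\mu$. Like the dyadic Hardy--Littlewood inequality, it holds for all measures with the same constant (see Theorem \ref{thm:ratio}). For two measures, we show that the mutual energy built from $U$ is monotone up to a constant, although $U$ itself is not (see Theorem \ref{thm:energy}).

The closest earlier work is that of Nazarov, Treil, and Volberg \cite{NTVv}. Their method of suppressed kernels shows, for antisymmetric kernels, that $T$ has norm $\lesssim\tau$ on a single level set $\{U\mu\leq\tau\}$. We use their idea, and the $T1$ theorem, on each level. The new step is to sum over all the levels without loss. The part of the operator that belongs to one level sees essentially only one block of the martingale differences of $f$, and these blocks have bounded overlap. For two measures, we also decide locally which of the two potentials has grown, in the spirit of the parallel stopping cubes of two-weight theory (see \cite{HytA2}).

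Our explicit criterion is for one measure. For two measures, our condition is explicit only at $(p,q)=(\infty,1)$, and we do not solve the two-weight problem for singular kernels with $q<1$.

\section{Statements of results}

\subsection{Ratio inequality}
We define the normalized maximal singular integral by
$$
\ratio_\mu f(x):=\sup_{\eps>0}\frac{U_\eps(f\mu)(x)}{U_\eps\mu(x)},
$$
where a quotient with infinite denominator is zero. This definition is of interest even if $U\mu=\infty$ almost everywhere. Two related results are known:
\begin{itemize}
\item For the Cauchy integral $\mathcal{C}$ of measures on the circle, the quotient $\mathcal{C}(f\mu)/\mathcal{C}\mu$ and its maximal function were studied by complex methods by Aleksandrov and Poltoratski (see \cite{Pol}).
\item Normalizing by $M_s\mu$ alone is not enough. For the Hilbert transform $H$, Reguera and Thiele \cite{RT} showed that the norms of $f\mapsto H(f\mu)/M_1\mu$ on $L^2(\mu)$ are not bounded uniformly in $\mu$.
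\end{itemize}

\begin{theorem}[Ratio inequality]\label{thm:ratio}
For every standard kernel and every measure $\mu$,
$$
\norm{\ratio_\mu f}_{L^{1,\infty}(\mu)}\lesssim\norm{f}_{L^1(\mu)}\quad\text{and}\quad\norm{\ratio_\mu f}_{L^p(\mu)}\lesssim\norm{f}_{L^p(\mu)},\quad 1<p<\infty.
$$
\end{theorem}

One consequence is a form of Schur's test in which the kernel keeps its sign. It is a $Tb$ theorem whose test function need not be bounded above or below.

\begin{corollary}[Schur's test for singular integrals]\label{cor:schur}
The operators $T$ and $M_s$ are bounded on $L^2(\mu)$ if and only if there are a constant $C$ and a function $u\in L^1_{\rm loc}(\mu)$ such that $u>0$ and $U(u\mu)\leq Cu$ almost everywhere.
\end{corollary}

\subsection{Characterization in the upper triangle}
In the upper triangle it is enough to test on the constant function, with no localization to cubes.

\begin{theorem}[$T1$ theorem in the upper triangle]\label{thm:upper}
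Let $1<p<\infty$, $0<q<p$, and $\frac1r=\frac1q-\frac1p$. For every standard kernel and every measure $\mu$,
$$
\norm{T}_{L^p(\mu)\to L^q(\mu)}+\norm{M_s}_{L^p(\mu)\to L^q(\mu)}\eqsim\norm{U}_{L^p(\mu)\to L^q(\mu)}\eqsim\norm{U\mu}_{L^r(\mu)}.
$$
If $T$ is the Riesz transform $R^s$, with the kernel $(x-y)/\abs{x-y}^{s+1}$, and $\mu$ has no atoms, then the norm of $M_s$ can be omitted.
\end{theorem}

\begin{remark}
The last assertion covers the Hilbert and Cauchy transforms. For $K=\abs{x-y}^{-s}$ and $\mu$ without atoms, the theorem reduces to \eqref{eq:positive}. In all cases, the boundedness depends on $p$ and $q$ only through $r$.
\end{remark}

For $s\in(0,1)\cup(d-1,d)$ and $\lambda$ without atoms, it is known that
\begin{equation}\label{eq:wolff2}
\norm{R^s}^2_{L^2(\lambda)\to L^2(\lambda)}\eqsim\sup_Q\frac{1}{\lambda(Q)}\int_Q\cw(1_Q\lambda)^2\dd\lambda,
\end{equation}
where the supremum is over all cubes. For $s<1$, and for the upper bound, see Mateu, Prat, and Verdera \cite{MPV} and Eiderman, Nazarov, and Volberg \cite{ENV}. For $s>d-1$, see Jaye, Nazarov, Reguera, and Tolsa \cite{JNRT}. We obtain the following counterpart.

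\begin{corollary}[Riesz transforms and Wolff potentials]\label{cor:wolff}
Let $s\in(0,1)\cup(d-1,d)$, $1<p<\infty$, and $0<q<p$. If $\mu$ has no atoms, then
$$
\norm{R^s}_{L^p(\mu)\to L^q(\mu)}\eqsim\bigg(\int\Big(\int_0^\infty\Big(\frac{\mu(B(x,t))}{t^s}\Big)^2\frac{\mathrm{d}t}{t}\Big)^{\frac{pq}{2(p-q)}}\dd\mu(x)\bigg)^{\frac{p-q}{pq}}.
$$
\end{corollary}

\subsection{Two-weight inequality via the mutual energy}
Earlier two-weight characterizations for singular integrals restrict the kernel, the exponents, or the measures:
\begin{itemize}
\item For $p=q=2$, there are characterizations for the Hilbert transform \cite{LSSU,La} and, recently, for the Riesz transform \cite{R26}.
\item For maximal truncations of general kernels and $p=q$, Lacey, Sawyer, and Uriarte-Tuero \cite{LSU} use testing conditions that involve arbitrary bounded functions. Their strong-type characterization assumes that one measure is doubling.
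\end{itemize}
Our result passes from the constant function to all bounded functions, for arbitrary measures.

\begin{theorem}[Energy inequality]\label{thm:energy}
For every standard kernel, all measures $\sigma$ and $\omega$, and every function $f$ with $\abs{f}\leq1$,
$$
\int U(f\sigma)\dd\omega\lesssim\int U\sigma\dd\omega+\int U\omega\dd\sigma.
$$
\end{theorem}

\begin{remark}
Thus $U$ maps $L^\infty(\sigma)\to L^1(\omega)$ and $L^\infty(\omega)\to L^1(\sigma)$ exactly when the right-hand side is finite. Its second term cannot be dropped. Take the Hilbert kernel, $\omega=\delta_0$, and $\sigma$ equal to Lebesgue measure on $\{\eps<\abs{y}<1\}$. Then the first term is at most $2$, while for $f=\operatorname{sgn}$ the left-hand side is at least $2\log\frac1\eps$.
\end{remark}

A family $\mathcal{S}$ of dyadic cubes is \emph{$\sigma$-sparse} if, for each $Q\in\mathcal{S}$, the union of the members strictly inside $Q$ has measure at most $\frac12\sigma(Q)$. A \emph{$\sigma$-sparse sum} is a function $\sum_{Q\in\mathcal{S}}\alpha_Q1_Q$ with such an $\mathcal{S}$ and with $\alpha_Q\geq0$.

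\begin{corollary}[Testing on sparse sums]\label{cor:sparse}
Let $p,q\in(1,\infty)$. The two inequalities
$$
\norm{U(f\sigma)}_{L^q(\omega)}\leq C\norm{f}_{L^p(\sigma)},\qquad\norm{U(g\omega)}_{L^{p'}(\sigma)}\leq C\norm{g}_{L^{q'}(\omega)}
$$
hold for all $f$ and $g$ if and only if they hold, with a comparable constant, for all $\sigma$-sparse sums $f$ and all $\omega$-sparse sums $g$.
\end{corollary}

\section{Preliminaries}

\subsection{Elementary properties of the potential}
The potentials $U_\eps\nu$ and $\cw_\eps\mu$ are subadditive in the measure and non-increasing in $\eps$.

\begin{lemma}[Harnack property and cut-offs]\label{lem:basic}
Let $A\geq1$ and $\eps>0$.
\begin{enumerate}[label=(\roman*)]
\item If $\abs{x-x'}\leq A\eps$ and $\eps/A\leq\eps'\leq A\eps$, then $U_\eps\nu(x)\eqsim_AU_{\eps'}\nu(x')$.
\item If $\phi$ is supported in a ball of radius $R$ and has Lipschitz constant at most $A/R$, then $U_\eps(\phi\nu)\lesssim_AU_\eps\nu$.
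\item On a cube $Q$, we have $U_\eps(1_{\br^d\setminus3Q}\nu)\lesssim U_{\max\{\eps,\ell(Q)\}}\nu$.
\end{enumerate}
Assertions (i) and (iii) also hold for $\cw_\eps\mu$.
\end{lemma}
\begin{proof}
Let $\Theta:=\sup_{t\geq\eps}t^{-s}\abs{\nu}(B(x,t))$. An annulus $\abs{x-y}\eqsim t$ with $t\gtrsim\eps$ contributes $O(\Theta)$ to any of the integrals, even with absolute values inside.

In (i), the quantities $\Theta$ at $(x,\eps)$ and $(x',\eps')$ are comparable. Changing the center and the radii alters the domain of integration in boundedly many annuli. On the rest of the domain, the smoothness of the kernel gives the error $O(\sum_{j\geq0}2^{-j\delta}\Theta)$.

In (ii), if $x$ is at distance more than $R$ from the ball, then the ball lies in one annulus. Otherwise only $\abs{x-y}\leq3R$ matters, and replacing $\phi(y)$ by $\phi(x)$ there costs $O(\sum_{2^j\lesssim R}2^jR^{-1}\Theta)$.

In (iii), the indicator vanishes for $\abs{x-y}<\ell(Q)$ and equals $1$ for $\abs{x-y}>2\sqrt d\,\ell(Q)$. The assertions about $\cw_\eps$ follow from inclusions between balls.
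\end{proof}

Let $\chi_R(x):=1-\eta(\abs{x}/R)$. By (ii), $U_\eps(\chi_R\mu)\lesssim U_\eps\mu$. Also $U_\eps\nu\leq\liminf_{R\to\infty}U_\eps(\chi_R\nu)$, and replacing $\mu$ by $\chi_R\mu$ does not increase the operator norms. By Fatou's lemma, it therefore suffices to prove the three theorems and Corollary \ref{cor:wolff} for non-zero \emph{compactly supported} measures. We assume this in their proofs.

\subsection{Non-homogeneous $T1$ theorem}
We use the following known result.

\begin{proposition}[$T1$ theorem; \cite{NTV98,NTV03,Tol,HM}]\label{prop:T1}
Let $K$ be a standard kernel of order $s$ on $\br^N$, and let $\lambda$ be a measure with $\lambda(B(x,t))\leq t^s$ for all $x$ and $t$. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item The measure $\lambda$ is finite, and $U\lambda\leq1$ on its support.
\item The kernel is bounded, and $\abs{\iint K(x,y)f(y)g(x)\dd\lambda(y)\dd\lambda(x)}\leq\lambda(Q)$ for all cubes $Q$ and all $\abs{f},\abs{g}\leq1_Q$.
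\end{enumerate}
Then $\norm{U(f\lambda)}_{L^p(\lambda)}\lesssim\norm{f}_{L^p(\lambda)}$ for $1<p<\infty$, and $\norm{U\nu}_{L^{1,\infty}(\lambda)}\lesssim\abs{\nu}(\br^N)$ for all finite $\nu$.
\end{proposition}

To match this with the usual statements, write $K^\eps(x,y):=K(x,y)\eta(\abs{x-y}/\eps)$. These kernels are standard uniformly in $\eps$. In case (a), the corresponding operators have bounded $T1$ and $T^*1$. By Lemma \ref{lem:basic}(ii), they are weakly bounded on Lipschitz regularizations of indicators of balls, which is the form of weak boundedness used in \cite{HM}. In case (b), weak boundedness on cubes and the BMO conditions of \cite{NTV03,Tol} are immediate. In both cases we get the $L^2$ bound, and the estimates for the maximal truncations then follow from \cite{NTV98}. The estimates for $M_s$ follow from the growth condition.

\subsection{Martingale estimates}
We fix $3^d$ dyadic grids such that each cube $Q$ lies in a cube of one of them with side length at most $6\ell(Q)$. In this subsection we work in one grid, with a finite measure $\mu$.

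A \emph{tree} with top $R$ is a family $\ct$ of subcubes of $R$ that contains, with each member, all the cubes between it and $R$. We write $D_\ct f:=\sum_{Q\in\ct}\Delta^\mu_Qf$. This is the limit of a stopped martingale.

\begin{lemma}[Blocks of martingale differences]\label{lem:blocks}
Let $\ct_i$ be trees with tops $R_i$, and suppose that each cube belongs to at most $n$ of them. Then
\begin{align}
\sum_i\norm{D_{\ct_i}f}^p_{L^p(\mu)}&\lesssim n\norm{f}^p_{L^p(\mu)},\qquad 2\leq p<\infty,\label{eq:blockp}\\
\sum_{i:\ \abs{\angles{f}^\mu_{R_i}}\leq1}\int\min\{\abs{D_{\ct_i}f}^2,\abs{D_{\ct_i}f}\}\dd\mu&\lesssim n\norm{f}_{L^1(\mu)}.\label{eq:block1}
\end{align}
\end{lemma}
\begin{proof}
We use the classical uniform convexity argument. For a convex $C^1$ function $\Psi\geq0$, let
$$
\gamma_Q:=\int_Q\big(\Psi(\angles{f}^\mu_Q+\Delta^\mu_Qf)-\Psi(\angles{f}^\mu_Q)\big)\dd\mu\geq0.
$$
By telescoping and Jensen's inequality, $\sum_Q\gamma_Q\leq\int\Psi(f)\dd\mu$. Write $m:=\angles{f}^\mu_{R_i}$ and $D:=D_{\ct_i}f$. By telescoping and Fatou's lemma,
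$$
\int_{R_i}\big(\Psi(m+D)-\Psi(m)-\Psi'(m)D\big)\dd\mu\leq\sum_{Q\in\ct_i}\gamma_Q.
$$
For $\Psi(t)=\abs{t}^p$ the integrand is $\gtrsim\abs{D}^p$, which gives \eqref{eq:blockp}. For \eqref{eq:block1}, take $\Psi''=1_{[-2,2]}$ and $\Psi(0)=\Psi'(0)=0$. Then $\Psi(t)\leq2\abs{t}$, and for $\abs{m}\leq1$ the integrand is at least $\frac12\min\{\abs{D}^2,\abs{D}\}$.
\end{proof}

We use the Carleson embedding in the following form. If $\alpha_Q\geq0$ and $\sum_{Q\subseteq R}\alpha_Q\leq\mu(R)$ for all $R$, then
\begin{equation}\label{eq:carleson}
\sum_Q\alpha_Q\inf_Q\Phi\leq\int\Phi\dd\mu\quad\text{for every }\Phi\geq0.
\end{equation}
It applies to $\alpha_Q=\norm{\Delta^\mu_Qf}^2_{L^2(\mu)}$ when $\abs{f}\leq1$. The next lemma lets the function depend on the scale.

\begin{lemma}[Variable truncation]\label{lem:variable}
Let $t(x)>0$ be a Borel function, let $\abs{g}\leq1$, and put $g^Q:=g1_{\{t\leq\ell(Q)\}}$. Then, for every cube $R$ of the grid,
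$$
\sum_{Q\subseteq R}\norm{\Delta^\mu_Qg^Q}^2_{L^2(\mu)}\leq3\int_R\abs{g}\dd\mu.
$$
\end{lemma}
\begin{proof}
For a child $Q'$ of $Q$, we have $(\angles{g^Q}^\mu_{Q'})^2\leq(\angles{g^{Q'}}^\mu_{Q'})^2+2\angles{\abs{g^Q-g^{Q'}}}^\mu_{Q'}$. Hence
$$
\norm{\Delta^\mu_Qg^Q}^2_{L^2(\mu)}\leq\sum_{Q'}(\angles{g^{Q'}}^\mu_{Q'})^2\mu(Q')-(\angles{g^Q}^\mu_Q)^2\mu(Q)+2\int_{Q\cap\{\ell(Q)/2<t\leq\ell(Q)\}}\abs{g}\dd\mu.
$$
Sum over finitely many generations. The first two terms telescope to at most $\int_R\abs{g}\dd\mu$, and the domains of the last integrals are disjoint.
\end{proof}

\subsection{Decomposition of the kernel}\label{sec:decomposition}
Let $\sigma$ and $\omega$ be non-zero and compactly supported. The function $h(x,t):=U_t\sigma(x)\,U_t\omega(x)$ is positive and finite for $t>0$, and it decreases to $0$ as $t\to\infty$. For a large constant $L$ and $k\in\mathbb{Z}$, we define the stopping radius
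$$
\rho_k(x):=c_0\inf\{t+\abs{x-z}:\ h(z,t)\leq L^k\},\qquad c_0:=\tfrac{1}{1000d}.
$$
It is $c_0$-Lipschitz. By Lemma \ref{lem:basic}(i) and the definition,
\begin{equation}\label{eq:level}
h(x,\rho_k(x))\lesssim L^k,\qquad\text{and}\qquad h(x,\rho_k(x))>L^k\ \text{ if }\rho_k(x)>0.
\end{equation}
The constant is independent of $L$. Hence, for $L$ large, Lemma \ref{lem:basic}(i) gives $\rho_{k+1}\leq\frac12\rho_k$. Moreover, $\rho_k\to\infty$ as $k\to-\infty$.

A \emph{piece} is a pair $c=(k,I)$, where $I$ is a maximal standard dyadic cube with $\ell(I)\leq\inf_I\rho_k$. For fixed $k$ these cubes partition $\{\rho_k>0\}$. On $200I$ we have $\frac12\ell(I)\leq\rho_k\leq3\ell(I)$, so the cubes $200I$ have bounded overlap. Let $\{\phi_c\}$ be a non-negative partition of unity on $\{\rho_k>0\}$, with $\phi_c$ supported in $2I$ and $\abs{\nabla\phi_c}\lesssim1/\ell(I)$. Choose a cube $\hI$ in one of the $3^d$ grids with $9I\subseteq\hI\subseteq200I$ and $\ell(\hI)\leq54\ell(I)$. We put
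$$
K_c(x,y):=\phi_c(x)K(x,y)\Big[\eta\Big(\frac{\abs{x-y}}{\rho_{k+1}(x)}\Big)-\eta\Big(\frac{\abs{x-y}}{\rho_k(x)}\Big)\Big].
$$
Then $\sum_cK_c=K$ and $\sum_c\abs{K_c}=\abs{K}$. The kernel $K_c$ is supported in $\hI\times\hI$. It is standard uniformly in $c$, because the cut-off has gradient $O(\abs{x-y}^{-1})$. For either choice $z\in\{x,y\}$, the bracket
\begin{equation}\label{eq:support}
\begin{aligned}
&\text{vanishes unless }\ \tfrac13\rho_{k+1}(z)\leq\abs{x-y}\leq2\rho_k(z),\\
&\text{and equals $1$ if }\ 2\rho_{k+1}(z)\leq\abs{x-y}\leq\tfrac13\rho_k(z).
\end{aligned}
\end{equation}

Write $a_k(x):=U_{\rho_k(x)}\sigma(x)$ and $b_k(x):=U_{\rho_k(x)}\omega(x)$. Let $a_c$ and $b_c$ be their values at the center of $I$.

\begin{lemma}[Levels of a piece]\label{lem:levels}
The constant $L$ can be fixed so that the following assertions hold:
\begin{enumerate}[label=(\roman*)]
\item We have $a_cb_c\eqsim L^k$. On $200I$ we have $a_k\eqsim a_{k+1}\eqsim a_c$ and $b_k\eqsim b_{k+1}\eqsim b_c$.
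\item The pieces can be split into two classes $\mathcal{A}$ and $\mathcal{B}$ such that
$$
\sum_{c\in\mathcal{A}}a_c1_{\hI}\lesssim U\sigma\quad\text{and}\quad\sum_{c\in\mathcal{B}}b_c1_{\hI}\lesssim U\omega.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic}(i), each of $a_k,b_k,a_{k-1},b_{k-1}$ is constant on $200I$ up to a factor independent of $L$. By \eqref{eq:level}, $a_kb_k\eqsim L^k$ and $a_{k-1}b_{k-1}\lesssim L^{k-1}$ there. So, for $L$ large, either $a_k\geq2a_{k-1}$ throughout $\hI$, or $b_k\geq2b_{k-1}$ throughout $\hI$. We fix such an $L$, and put $c$ in $\mathcal{A}$ in the first case and in $\mathcal{B}$ otherwise.

For $c\in\mathcal{A}$ we have $a_c\lesssim a_k-a_{k-1}$ on $\hI$. These differences are non-negative and telescope. The same holds for $\mathcal{B}$, and (ii) follows. Finally, $a_{k+1}b_{k+1}\lesssim L^{k+1}\lesssim a_kb_k$, while $a_{k+1}\geq a_k$ and $b_{k+1}\geq b_k$. This gives (i).
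\end{proof}

For $j\geq0$ we define a tree in the grid of $\hI$, and a set of positions and scales:
\begin{align*}
\ct_c^j&:=\{Q\subseteq\hI:\ \ell(Q)>2^{-j}\inf\nolimits_Q\rho_{k+1}\},\\
\Gamma_c^j&:=\{(x,t)\in\hI\times(0,\infty):\ 2^{-j-1}\rho_{k+1}(x)\leq t\leq200\rho_k(x)\}.
\end{align*}
If $x\in Q\in\ct^j_c$, then $(x,\ell(Q))\in\Gamma_c^j$. Since $\rho_{k+1}\leq\frac12\rho_k$, for each fixed $j$ we have
\begin{equation}\label{eq:overlap}
\sum_c1_{\Gamma^j_c}\lesssim j+1,\qquad\text{and each cube belongs to $\lesssim j+1$ of the trees $\ct_c^j$.}
\end{equation}
We abbreviate $D^j_c:=D_{\ct^j_c}$. The underlying measure will be clear from the context.

\subsection{Estimates for one piece}
Fix $c=(k,I)$ and write $\rho:=\rho_{k+1}$. We define
\begin{align*}
S_c\nu(x)&:=\sup_{t>0}\Big\lvert\int K_c(x,y)\,\eta(\abs{x-y}/t)\dd\nu(y)\Big\rvert,\\
P_c\nu(x)&:=1_{\hI}(x)\int_{\hI\cap\{\rho>0\}}\frac{\rho(y)^\delta}{(\abs{x-y}+\rho(y))^{s+\delta}}\dd\abs{\nu}(y).
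\end{align*}
Let $S^*_c$ be defined like $S_c$, with $K_c(y,x)$ in place of $K_c(x,y)$. Put $V_c:=S_c+S^*_c+P_c$. All these functions vanish outside $\hI$.

\begin{lemma}[Boundedness of a piece]\label{lem:piece}
We have $S_c\sigma+S_c^*\sigma\lesssim a_c$ and $S_c\omega+S^*_c\omega\lesssim b_c$. For $\lambda:=1_{\hI}(\sigma/a_c+\omega/b_c)$, the operator $f\mapsto V_c(f\lambda)$ is of weak type $(1,1)$ and bounded on $L^p(\lambda)$, $1<p<\infty$, uniformly in $c$. In particular,
\begin{equation}\label{eq:L2}
\norm{V_c(f\sigma)}^2_{L^2(\omega)}\lesssim a_cb_c\norm{1_{\hI}f}^2_{L^2(\sigma)},
\end{equation}
and the same holds with $\sigma$ and $\omega$ interchanged.
\end{lemma}
\begin{proof}
By \eqref{eq:support}, the bracket in $K_c$ differs from a sharp truncation in at most two annuli, whether we integrate in $y$ or in $x$. So every sharp truncation of $K_c$ or of its transpose, applied to $\sigma$ and evaluated at $z\in\hI$, is
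$$
\lesssim U_{\rho(z)}\sigma(z)+U_{\rho(z)}(\phi_c\sigma)(z)\lesssim a_c,
$$
by Lemmas \ref{lem:basic}(ii) and \ref{lem:levels}(i). The same holds for $\omega$ and $b_c$. Smooth truncations are averages of sharp ones, so the first assertion follows. Lemma \ref{lem:levels}(i) also gives
\begin{equation}\label{eq:growth}
\lambda(B(z,t))\lesssim t^s\quad\text{for }z\in200I\text{ and }t\gtrsim\rho(z).
\end{equation}
Therefore the adjoint of the linear operator underlying $P_c$ is dominated by $M^\lambda$. Thus $P_c$ is bounded on $L^p(\lambda)$ for $1\leq p<\infty$.

To obtain growth at all scales, we lift to $\br^{2d}$. Let $\tilde\lambda$ be the image of $\lambda\otimes m$ under $(x,z)\mapsto(x,\rho(x)z)$, where $m$ is normalized Lebesgue measure on the unit ball. Consider a ball of radius $t$ centered at a point $(x,x')$ of the support. If $t\geq\rho(x)$, its measure is $\lesssim t^s$ by \eqref{eq:growth}. If $t<\rho(x)$, its measure is $\lesssim\rho(x)^s(t/\rho(x))^d\leq t^s$. For $X=(x,x')$ and $Y=(y,y')$, put
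$$
\tilde K(X,Y):=K_c(x,y)\Big[1-\eta\Big(\frac{\abs{x'-y'}}{20\abs{x-y}}\Big)\Big].
$$
On the support of $\tilde K$ we have $\abs{X-Y}\eqsim\abs{x-y}$, so $\tilde K$ is a standard kernel of order $s$ on $\br^{2d}$.

If $X$ and $Y$ lie in the support of $\tilde\lambda$, then $\tilde K(X,Y)=K_c(x,y)$. Indeed, where $K_c\neq0$ we have $\abs{x'-y'}\leq\rho(x)+\rho(y)\leq6\abs{x-y}$. For a function $f$ of the first variable, the truncations of the two kernels at any given radius differ by $O(M^\lambda f(x))$, by \eqref{eq:support} and \eqref{eq:growth}. Taking $f=1$ shows that a constant multiple of $\tilde\lambda$ satisfies hypothesis (a) of Proposition \ref{prop:T1}. Taking general $f$ transfers its conclusion to $S_c$ and $S_c^*$.

Finally, $1_{\hI}\sigma=a_c\theta\lambda$ with $0\leq\theta\leq1$, and $1_{\hI}\omega\leq b_c\lambda$. So the left-hand side of \eqref{eq:L2} is $\lesssim b_ca_c^2\int f^2\theta^2\dd\lambda\leq a_cb_c\int_{\hI}f^2\dd\sigma$.
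\end{proof}

\begin{lemma}[Reduction to a block of martingale differences]\label{lem:oscillation}
Let $\mu\in\{\sigma,\omega\}$ and $f\in L^1(\mu)$. Then
$$
S_c(f\mu)\lesssim\abs{\angles{f}^\mu_{\hI}}\,S_c\mu+\sum_{j\geq0}2^{-j\delta}\,V_c\big((D^j_cf)\mu\big),
$$
and the same holds with $S_c^*$ in place of $S_c$.
\end{lemma}
\begin{proof}
By martingale convergence, in $L^1(1_{\hI}\mu)$ we have
$$
f=\angles{f}^\mu_{\hI}+D_c^0f+\sum_{j\geq0}(D_c^{j+1}f-D_c^jf).
$$
The first two terms have the required form. The $j$th term of the series is supported on the maximal subcubes $R\subseteq\hI$ that are not in $\ct_c^j$, and it has mean zero on each of them. For these cubes, $\ell(R)\leq2^{-j}\inf_R\rho$.

Let $N(x,y)$ be a smooth truncation of $K_c$ or of its transpose. It is a standard kernel that vanishes for $\abs{x-y}<\frac13\rho(y)$. Hence
$$
\abs{N(x,y)-N(x,y')}\lesssim\frac{2^{-j\delta}\rho(y)^\delta}{(\abs{x-y}+\rho(y))^{s+\delta}}\quad\text{for }y,y'\in R.
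$$
So the $j$th term contributes $\lesssim2^{-j\delta}\big(P_c((D^j_cf)\mu)+P_c((D_c^{j+1}f)\mu)\big)$.
\end{proof}

\subsection{Localization of level sets}
The next lemma isolates the usual good-$\lambda$ argument.

\begin{lemma}[Localization]\label{lem:localization}
Let $\mu\neq0$ be compactly supported, let $\eps,r>0$, and let $P$ be either $U_\eps$ or $\cw_\eps$. There are countably many cubes $Q_i$, pairwise disjoint Borel sets $E_i\subseteq Q_i$, and numbers $\tau_i>0$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item We have $P(1_{Q_i}\mu)>\tau_i$ on $E_i$.
\item If $F_i\subseteq E_i$ and $\mu(F_i)\leq\gamma\mu(Q_i)$ for all $i$, then $\int(P\mu)^r\dd\mu\lesssim\sum_i\tau_i^r\mu(E_i\setminus F_i)$.
\end{enumerate}
Here $\gamma>0$ and the implicit constant are independent of $\mu$ and $\eps$.
\end{lemma}
\begin{proof}
The function $P\mu$ is positive and bounded, and it vanishes at infinity. Let $A$ be a large constant, and let $\Omega_k$ be the interior of $\{P\mu>A^{k-1}\}$. By Lemma \ref{lem:basic}(i), $\Omega_k\supseteq\{P\mu>A^k\}$. Take a Whitney decomposition of $\Omega_k$ into cubes $J$ whose triples lie in $\Omega_k$ and have bounded overlap.

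Within distance $O(\ell(J))$ of $J$ there is a point where $P\mu\leq A^{k-1}$. By Lemma \ref{lem:basic}(i) and (iii), $P(1_{\br^d\setminus3J}\mu)\leq CA^{k-1}\leq\frac12A^k$ on $J$. For $i=(k,J)$, put
$$
Q_i:=3J,\qquad E_i:=J\cap\{A^k<P\mu\leq A^{k+1}\},\qquad\tau_i:=\tfrac12A^k.
$$
Then (i) holds. Both $\sum_i\tau_i^r\mu(E_i)$ and $\sum_i\tau_i^r\mu(Q_i)$ are comparable to the finite number $\int(P\mu)^r\dd\mu$, which gives (ii).
\end{proof}

\section{Proofs of results}

\subsection{Ratio inequality}
\begin{proof}[Proof of Theorem \ref{thm:ratio}]
For $t\geq\eps$ we have
$$
t^{-s}\int_{B(x,t)}\abs{f}\dd\mu\leq M^\mu f(x)\,U_\eps\mu(x).
$$
This controls the density term in $U_\eps(f\mu)$, and also the difference between sharp and smooth truncations. The operator $M^\mu$ has the required bounds by the Besicovitch covering theorem. Moreover, $T_{t,t'}=T_t-T_{t'}$, and the kernel and its transpose define the same potential. So it suffices to estimate
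$$
\ratio'f(x):=\sup_{t\geq\eps>0}\frac{1}{U_\eps\mu(x)}\Big\lvert\int K(x,y)\,\eta(\abs{x-y}/t)f(y)\dd\mu(y)\Big\rvert.
$$

We apply Subsection \ref{sec:decomposition} with $\sigma=\omega=\mu$, so that $a_c=b_c\eqsim L^{k/2}$. A piece contributes to the integral only if $x\in2I$ and $\rho_k(x)\geq t/2$. For such pieces $a_c\lesssim U_\eps\mu(x)$, and there are boundedly many of them for each $k$. Summing a geometric series, we get $\sum a_c\lesssim U_\eps\mu(x)$. Hence $\ratio'f\lesssim\sup_ca_c^{-1}S_c(f\mu)$.

Let $M^{\rm dy}f$ be the maximum of the dyadic maximal functions, for $\mu$, of the $3^d$ grids. By Lemmas \ref{lem:piece} and \ref{lem:oscillation},
\begin{equation}\label{eq:pointwise}
\ratio'f\lesssim M^{\rm dy}f+\sum_{j\geq0}2^{-j\delta}\sup_cB_c(D^j_cf),\qquad B_cg:=a_c^{-1}V_c(g\mu).
\end{equation}
By Lemma \ref{lem:piece}, the operators $B_c$ are of weak type $(1,1)$ and bounded on $L^p(\mu)$, uniformly in $c$.

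Let $2\leq p<\infty$. By \eqref{eq:overlap} and \eqref{eq:blockp}, applied in each grid,
$$
\norm{\sup_cB_c(D_c^jf)}^p_{L^p(\mu)}\lesssim\sum_c\norm{D_c^jf}^p_{L^p(\mu)}\lesssim(j+1)\norm{f}^p_{L^p(\mu)}.
$$
With \eqref{eq:pointwise}, this proves the $L^p$ estimate.

Now let $f\in L^1(\mu)$. The set $\{M^{\rm dy}f>1\}$ has measure $\lesssim\norm{f}_{L^1(\mu)}$. Outside it, only the pieces with $\abs{\angles{f}^\mu_{\hI}}\leq1$ appear in \eqref{eq:pointwise}. Split $D:=D^j_cf$ according to whether $\abs{D}\leq1$ or $\abs{D}>1$. Use the $L^2$ bound on the first part and the weak-type bound on the second. This gives
$$
\mu(\{B_cD>2^{j\delta/2}\})\lesssim2^{-j\delta/2}\int\min\{\abs{D}^2,\abs{D}\}\dd\mu.
$$
By \eqref{eq:overlap} and \eqref{eq:block1}, the union of these sets, over all $j$ and all such pieces, has measure $\lesssim\sum_j2^{-j\delta/2}(j+1)\norm{f}_{L^1(\mu)}$. Outside all the exceptional sets, $\ratio'f\lesssim1$. By homogeneity, this is the weak-type estimate. Since $\ratio_\mu$ is sublinear, the case $1<p<2$ follows by interpolation.
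\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:schur}]
Suppose that $U(u\mu)\leq Cu$. On a ball $B$ of radius $t$, we have $Cu\geq(2t)^{-s}\int_Bu\dd\mu$. Integrating over $B$ gives $\mu(B)\leq C(2t)^s$, so $M_s$ is bounded on $L^2(\mu)$. Apply Theorem \ref{thm:ratio} to the measure $u\mu$ and the function $f/u$. It shows that $f\mapsto T_t(f\mu)$ and $f\mapsto T^*_t(f\mu)$ are bounded on $L^2(u^{-1}\mu)$, uniformly in $t$. By duality they are bounded on $L^2(u\mu)$, and by interpolation with change of measure they are bounded on $L^2(\mu)$.

Conversely, the boundedness of $M_s$ gives $\mu(B(x,t))\leq Ct^s$. We apply Proposition \ref{prop:T1}(b) to the kernels $K^\eps$ and let $\eps\to0$. It follows that $Zf:=U(f\mu)$ has a finite norm $N$ on $L^2(\mu)$. For any strictly positive $u_0\in L^2(\mu)$, the Rubio de Francia series $u:=\sum_{n\geq0}(2N)^{-n}Z^nu_0$ satisfies $Zu\leq2Nu$.
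\end{proof}

\subsection{Characterization in the upper triangle}
\begin{proof}[Proof of Theorem \ref{thm:upper}]
If $U\mu\in L^r(\mu)$, then $U(f\mu)\leq\ratio_\mu f\cdot U\mu$ almost everywhere. H\"older's inequality and Theorem \ref{thm:ratio} give $\norm{U}_{L^p(\mu)\to L^q(\mu)}\lesssim\norm{U\mu}_{L^r(\mu)}$. The operator $U$ dominates $T_t$ and $M_s$. It remains to prove that
$$
\norm{U_\eps\mu}_{L^r(\mu)}\lesssim N:=\norm{T}_{L^p(\mu)\to L^q(\mu)}+\norm{M_s}_{L^p(\mu)\to L^q(\mu)}
$$
for each fixed $\eps>0$.

\smallskip
\emph{Step 1: Packing of heavy sets.} We call a Borel set $A$ of positive measure \emph{$\tau$-heavy} if one of the following holds:
\begin{enumerate}
\item $\int_A\abs{T_\eps(f_A\mu)}^q\dd\mu\geq\tau^q\mu(A)$ for some function $f_A$ with $\abs{f_A}\leq1_A$.
\item $\mu(A)\geq\tau(\diam A)^s$.
\end{enumerate}
We claim that pairwise disjoint $\tau_A$-heavy sets $A$ satisfy
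\begin{equation}\label{eq:packing}
\Sigma:=\sum_A\tau_A^r\mu(A)\lesssim N^r.
\end{equation}
We may assume that the family is finite and that all its sets are of the same kind. For the first kind, take $f:=\sum_A\pm\tau_A^{r/p}f_A$ with independent random signs. Then $\norm{f}^p_{L^p(\mu)}\leq\Sigma$. We have $\mathbb{E}\abs{\pm z+w}^q\geq\frac12\abs{z}^q$ and $q(1+\frac rp)=r$. Therefore
$$
\tfrac12\Sigma\leq\mathbb{E}\norm{T_\eps(f\mu)}^q_{L^q(\mu)}\leq N^q\Sigma^{q/p}.
$$
For the second kind, $M_s(1_A\mu)\geq\tau_A$ on $A$, and we test $M_s$ on $\sum_A\tau_A^{r/p}1_A$. This proves \eqref{eq:packing}.

\smallskip
\emph{Step 2: Sets without heavy subsets.} We claim that, if $F$ has no $\tau$-heavy subset, then
\begin{equation}\label{eq:weak}
\mu(\{x\in F:\ U_\eps\nu(x)>\tau'\})\lesssim\frac{\tau}{\tau'}\abs{\nu}(\br^d)\quad\text{for all finite $\nu$ and all $\tau'>0$.}
\end{equation}
Let $\lambda:=\tau^{-1}1_F\mu$. The failure of (2) gives $\lambda(B(x,t))\leq(2t)^s$. Let $T'$ be the operator with the bounded kernel $K^\eps$, taken with respect to $\lambda$. On functions bounded by $1$, it differs from the sharp truncation by $O(1)$. So the failure of (1) gives $\int_Q\abs{T'f}^q\dd\lambda\lesssim\lambda(Q)$ whenever $\abs{f}\leq1_Q$.

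Let $\kappa$ be the least constant such that $\int_Q\abs{T'f}\dd\lambda\leq\kappa\lambda(Q)$ for all cubes $Q$ and all $\abs{f}\leq1_Q$. It is finite, because $K^\eps$ is bounded and $\lambda$ is finite. By Proposition \ref{prop:T1}(b) and scaling, $T'$ has norm $\lesssim1+\kappa$ on $L^2(\lambda)$. For $H>0$, the part of $Q$ where $\abs{T'f}>H$ has measure $\lesssim H^{-q}\lambda(Q)$. The Cauchy--Schwarz inequality on that part yields
$$
\kappa\leq H+C(1+\kappa)H^{-q/2}.
$$
Taking $H$ large gives $\kappa\lesssim1$. Since $K^\eps=K$ for $\abs{x-y}\geq\eps$, estimate \eqref{eq:weak} now follows from the weak-type assertion of Proposition \ref{prop:T1}.

\smallskip
\emph{Step 3: Conclusion.} Apply Lemma \ref{lem:localization} with $P=U_\eps$, and let $\theta>0$ be a small constant. In each $E_i$, choose a maximal disjoint family of $\theta\tau_i$-heavy subsets; such a family is countable. Let $F_i$ be what is left of $E_i$. By Lemma \ref{lem:localization}(i) and \eqref{eq:weak} with $\nu=1_{Q_i}\mu$, we have $\mu(F_i)\leq C\theta\mu(Q_i)\leq\gamma\mu(Q_i)$. All the chosen heavy sets are disjoint. Hence, by Lemma \ref{lem:localization}(ii) and \eqref{eq:packing},
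$$
\int(U_\eps\mu)^r\dd\mu\lesssim\sum_i\tau_i^r\mu(E_i\setminus F_i)\lesssim N^r.
$$

\smallskip
\emph{Step 4: Riesz transforms.} The operator $M_s$ was used only for heavy sets of the second kind in \eqref{eq:packing}. Let $A$ be such a set, and let $\mu$ have no atoms. Then the infimum $t_0$ of the radii of balls that contain half of the mass of $A$ is positive. By covering such a ball, we find a ball $B$ of radius $t_0/10$ with $\mu(A\cap B)\gtrsim\mu(A)$. By the choice of $t_0$, $\mu(A\setminus5B)\geq\frac12\mu(A)$.

For $x\in A\setminus5B$, the vectors $x-y$, $y\in B$, lie in a cone of half-angle $\arcsin\frac15$. Hence, for all $\eps'<t_0/10$,
$$
\abs{R^s_{\eps'}(1_{A\cap B}\mu)(x)}\gtrsim\mu(A)(\diam A)^{-s}\geq\tau_A.
$$
So any finitely many sets of the second kind are $c\tau_A$-heavy of the first kind, with a constant $c>0$ and a common truncation $\eps'$. Step 1 then gives \eqref{eq:packing} with the norm of $R^s$ alone.
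\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wolff}]
By Theorem \ref{thm:upper}, it suffices to show that $\norm{U\mu}_{L^r(\mu)}\eqsim\norm{\cw\mu}_{L^r(\mu)}$. Let $\theta>0$ be a small constant.

First, apply Lemma \ref{lem:localization} with $P=U_\eps$, and put $F_i:=E_i\cap\{\cw\mu\leq\theta\tau_i\}$. Since $M_s\mu\lesssim\cw\mu$, the measure $1_{F_i}\mu$ has growth constant $\lesssim\theta\tau_i$. By \eqref{eq:wolff2}, $R^s$ has norm $\lesssim\theta\tau_i$ on $L^2(1_{F_i}\mu)$. The weak-type assertion of Proposition \ref{prop:T1}(b), for the kernel $K^\eps$, gives $\mu(F_i)\lesssim\theta\mu(Q_i)$. Therefore
$$
\int(U_\eps\mu)^r\dd\mu\lesssim\sum_i\tau_i^r\mu(E_i\cap\{\cw\mu>\theta\tau_i\})\lesssim\int(\cw\mu)^r\dd\mu.
$$

Second, apply the lemma with $P=\cw_\eps$, and put $F_i:=E_i\cap\{U\mu\leq\theta\tau_i\}$. By Theorem \ref{thm:ratio}, $R^s$ has norm $\lesssim\theta\tau_i$ on $L^2(1_{F_i}\mu)$. So \eqref{eq:wolff2} gives
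$$
\int_{F_i}\cw(1_{F_i}\mu)^2\dd\mu\lesssim\theta^2\tau_i^2\mu(F_i).
$$
Consider the points $x\in F_i$ for which $\mu(F_i\cap B(x,t))<\theta^{1/2}\mu(Q_i\cap B(x,t))$ for some $t$. By the Besicovitch covering theorem, they have measure $\lesssim\theta^{1/2}\mu(Q_i)$. At the other points of $F_i$, we have $\cw(1_{F_i}\mu)\geq\theta^{1/2}\tau_i$, so these have measure $\lesssim\theta\mu(F_i)$. Thus $\mu(F_i)\leq\gamma\mu(Q_i)$, and as before $\int(\cw_\eps\mu)^r\dd\mu\lesssim\int(U\mu)^r\dd\mu$. Finally, let $\eps\to0$.
\end{proof}

\subsection{Two-weight inequality via the mutual energy}
\begin{proof}[Proof of Theorem \ref{thm:energy}]
Write $\mathcal{E}:=\int U\sigma\dd\omega+\int U\omega\dd\sigma$. Since $M_s(f\sigma)\leq U\sigma$, we may discard the density term and use smooth truncations. By symmetry, we need not treat the transposed kernel. After linearizing the supremum, it suffices to show that $\sum_c\abs{\Lambda_c}\lesssim\mathcal{E}$, where
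$$
\Lambda_c:=\iint K_c(x,y)\,\eta\big(\abs{x-y}/t(x)\big)f(y)g(x)\dd\sigma(y)\dd\omega(x).
$$
Here $\abs{g}\leq1$, and $t(x)$ is a Borel function with finitely many positive values. We use repeatedly that $a_c\lesssim U\sigma$ and $b_c\lesssim U\omega$ on $\hI$. We also use the following consequence of \eqref{eq:L2}, and its symmetric version: for every Borel set $E$ and every function $\varphi$,
\begin{equation}\label{eq:young}
\int_EV_c(\varphi\sigma)\dd\omega\lesssim a_c\omega(E)+b_c\norm{1_{\hI}\varphi}^2_{L^2(\sigma)}.
\end{equation}

\smallskip
\emph{The pieces in $\mathcal{A}$.} By Lemmas \ref{lem:piece} and \ref{lem:oscillation} and by \eqref{eq:young},
$$
\abs{\Lambda_c}\leq\int_{\hI}S_c(f\sigma)\dd\omega\lesssim a_c\omega(\hI)+\sum_{j\geq0}2^{-j\delta}\,b_c\norm{D_c^jf}^2_{L^2(\sigma)}.
$$
By Lemma \ref{lem:levels}(ii), the first terms sum to $\lesssim\int U\sigma\dd\omega$. By orthogonality, \eqref{eq:overlap}, and \eqref{eq:carleson},
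$$
\sum_cb_c\norm{D_c^jf}^2_{L^2(\sigma)}\lesssim(j+1)\sum_Q\norm{\Delta_Q^\sigma f}^2_{L^2(\sigma)}\inf_QU\omega\lesssim(j+1)\int U\omega\dd\sigma,
$$
where $Q$ runs over the $3^d$ grids. Summing in $j$ gives $\sum_{c\in\mathcal{A}}\abs{\Lambda_c}\lesssim\mathcal{E}$.

\smallskip
\emph{The pieces in $\mathcal{B}$.} Here we integrate in $x$ first, so we have to remove the variable truncation. Put
$$
g_c:=g1_{\{t\leq\rho_{k+1}/2\}},\qquad E_c^j:=\{x:\ (x,t(x))\in\Gamma^j_c\}.
$$
By \eqref{eq:overlap},
\begin{equation}\label{eq:switch}
\sum_ca_c\omega(E_c^j)\lesssim(j+1)\int U\sigma\dd\omega.
\end{equation}
On the support of $K_c(x,\cdot)$, the factor $\eta(\abs{x-y}/t(x))$ equals $1$ if $t(x)\leq\frac12\rho_{k+1}(x)$, and it equals $0$ if $t(x)\geq2\rho_k(x)$. The remaining points $x\in\hI$ lie in $E_c^0$. By Fubini's theorem,
$$
\abs{\Lambda_c}\leq\int_{E_c^0}S_c(f\sigma)\dd\omega+\int_{\hI}S_c^*(g_c\omega)\dd\sigma.
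$$
We apply \eqref{eq:young} to the first integral. To the second we apply Lemmas \ref{lem:piece} and \ref{lem:oscillation}, now for the measure $\omega$, and the symmetric version of \eqref{eq:young}. This gives
\begin{equation}\label{eq:typeB}
\abs{\Lambda_c}\lesssim a_c\omega(E_c^0)+b_c\sigma(\hI)+\sum_{j\geq0}2^{-j\delta}\,a_c\norm{D_c^jg_c}^2_{L^2(\omega)}.
\end{equation}
The first two terms sum over $\mathcal{B}$ to $\lesssim\mathcal{E}$, by \eqref{eq:switch} and Lemma \ref{lem:levels}(ii).

For the last term we use the notation $g^Q=g1_{\{t\leq\ell(Q)\}}$ of Lemma \ref{lem:variable}. Let $E:=E_c^j$, $Q\in\ct_c^j$, and $x\in Q\setminus E$. Recall that $(x,\ell(Q))\in\Gamma_c^j$. Either $t(x)<2^{-j-1}\rho_{k+1}(x)$, and then $g_c(x)=g(x)=g^Q(x)$, or $t(x)>200\rho_k(x)$, and then $g_c(x)=0=g^Q(x)$. Hence
$$
g_c=g^Q+1_Eg_c-(1_Eg)^Q\quad\text{on }Q.
$$
We use orthogonality for the second function and Lemma \ref{lem:variable} for the third. This gives
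$$
\norm{D_c^jg_c}^2_{L^2(\omega)}=\sum_{Q\in\ct_c^j}\norm{\Delta^\omega_Qg_c}^2_{L^2(\omega)}\lesssim\sum_{Q\in\ct_c^j}\norm{\Delta_Q^\omega g^Q}^2_{L^2(\omega)}+\omega(E_c^j).
$$
By Lemma \ref{lem:variable} again, the numbers $\frac13\norm{\Delta_Q^\omega g^Q}^2_{L^2(\omega)}$ satisfy the hypothesis of \eqref{eq:carleson}. Together with \eqref{eq:overlap} and \eqref{eq:switch}, this yields
$$
\sum_ca_c\norm{D_c^jg_c}^2_{L^2(\omega)}\lesssim(j+1)\int U\sigma\dd\omega.
$$
Summing in $j$ in \eqref{eq:typeB} gives $\sum_{c\in\mathcal{B}}\abs{\Lambda_c}\lesssim\mathcal{E}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
Only the sufficiency needs a proof. Let $f$ and $g$ be bounded and compactly supported. Cover the support of $f$ by finitely many disjoint dyadic cubes. Starting from these, let $\mathcal{S}$ be the family of principal cubes, at which $\angles{\abs{f}}^\sigma_Q$ more than doubles. This family is $\sigma$-sparse. The function $F:=2\sum_{Q\in\mathcal{S}}\angles{\abs{f}}^\sigma_Q1_Q$ dominates $\abs{f}$ $\sigma$-almost everywhere, and it is at most four times the dyadic maximal function of $f$. Hence $\norm{F}_{L^p(\sigma)}\lesssim\norm{f}_{L^p(\sigma)}$. Construct $G$ from $g$ and $\omega$ in the same way.

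Theorem \ref{thm:energy}, for the measures $F\sigma$ and $G\omega$ and the function $f/F$, gives
$$
\int U(f\sigma)\abs{g}\dd\omega\lesssim\int U(F\sigma)\,G\dd\omega+\int U(G\omega)\,F\dd\sigma\lesssim C\norm{f}_{L^p(\sigma)}\norm{g}_{L^{q'}(\omega)}.
$$
By duality and Fatou's lemma, the first inequality holds for all $f$. The second one follows by symmetry.
\end{proof}

\end{document}
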